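\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The homological index determines the geometry]{The homological index of Dirac type operators determines the geometry}
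\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Grosse and Kaad computed the high energy limit of the homological index of non-Fredholm Dirac type operators, and asked what the index itself says about the underlying space. We show that in dimensions $2n\ge4$ it is a complete invariant. Take a twisted Dirac operator on any connected complete manifold $M$ of dimension $2n-1$, and switch on a small $U(N)$-connection inside a ball. The homological index of the resulting operator on $\R\times M$, in one degree and at one scale, is a function of that connection. This function determines the degree, the manifold, its metric, the Dirac bundle and the background connection. No curvature, decay or spectral condition is imposed, and the geometry of the ball is not assumed known. We also show that the low energy limit, the Witten index, need not exist for the operators on $\R^4$ considered by Carey, Grosse and Kaad.
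\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Index theory beyond the Fredholm case goes back to R.~W.~Carey and Pincus \cite{CP} and to Gesztesy and Simon \cite{GS}. Its model example, a Dirac operator in the plane, was worked out in \cite{BGGSS}. To reach higher dimensions, A.~Carey and Kaad \cite{CK} attached to a closed operator $\D_+$, with adjoint $\D_-$, its \emph{homological index} in degree $m$,
\begin{equation}\label{eq:hind}
\Tr\big((1+\D_-\D_+)^{-m}-(1+\D_+\D_-)^{-m}\big).
\end{equation}
Carey, Grosse and Kaad \cite{CGK1} showed that it exists for a class of Dirac type operators on $\R^{2n}$ when $m\ge n$, and that its high energy limit, the anomaly, is the integral of a Chern form. They predicted that on a general manifold the homological index would be sensitive to geometry as well as to topology. They left open what information it contains, how it depends on $m$, and how its low energy limit, the Witten index, behaves when $n>1$.

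Later work has concentrated on computing these invariants from the operator. They were related to spectral flow and to the spectral shift function in \cite{CGK2,CLPS}. The Witten index was shown to exist for sufficiently decaying perturbations of the flat Dirac operator in \cite{CGLNSZ}, and it was evaluated for a class of Dirac--Schr\"odinger operators in \cite{Fu}.

Here we go in the opposite direction. The Fredholm index of a Dirac operator, as a function of the twisting bundle, sees only a $K$-homology class. We show that the homological index, as a function of the twisting connection, sees the Dirac operator itself and the manifold on which it lives.

\subsection{Dirac type operators}
Fix integers $n\ge2$ and $N\ge1$, put $d:=2n-1$, and let $U\subset\R^d$ be the open unit ball.

\begin{assu}\label{a:geo}
A \emph{marked geometry} $\G$ consists of the following data.
\begin{enumerate}
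\item A connected complete Riemannian manifold $(M,g)$ of dimension $d$, without boundary.
\item A Hermitian bundle $S$ of rank $2^{n-1}N$, with a Clifford action $\ga:T^*M\to\End(S)$, $\ga(\xi)^*=\ga(\xi)$, $\ga(\xi)^2=|\xi|^2$, and a unitary connection $\nabla$ for which $\ga$ is parallel. We require $\ga(e^1)\cdots\ga(e^d)$ to be scalar for every orthonormal coframe.
\item A chart identifying an open subset of $M$ with a neighbourhood of $\overline U$ and, over this chart, a smooth $*$-isomorphism of the commutant of $\ga$ with $M_N(\C)$.
\end{enumerate}
\end{assu}

Condition (2) says that $S$ is locally the spinor bundle twisted by a $U(N)$-connection. The chart in (3) may cover as small a part of $M$ as we like. An \emph{isomorphism} of marked geometries is an isometry $M\to M'$ covered by a unitary bundle isomorphism which intertwines the Clifford actions and the connections. Over $U$ it must also preserve the coordinates and the action of $M_N(\C)$.

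Let $A:=-i\sum_j\ga(e^j)\nabla_{e_j}$ be the Dirac operator. Let $\cP$ be the Fr\'echet space of one-forms $a=\sum_ja_j\,dx^j$ whose coefficients $a_j:\R^d\to M_N(\C)$ are smooth, selfadjoint and supported in $\overline U$. This space does not depend on $\G$. The Dirac operator of $\nabla+ia$ is
\[
A_a:=A+\ga(a),\qquad \ga(a):=\sum_j\ga(dx^j)a_j.
\]

\begin{dfn}\label{d:ind}
Let $a\in\cP$ and $m\ge n$. Choose a smooth path $a(t)$ in $\cP$ which equals $0$ near $-\infty$ and $a$ near $+\infty$, and put $\D_\pm:=\pm\partial_t+A_{a(t)}$ on $\R\times M$. We write $I_m(\G;a)$ for the homological index \eqref{eq:hind} of $\D_+$.
\end{dfn}

Proposition \ref{p:sf} shows that this number exists and does not depend on the path. When $M$ is Euclidean space and the background connection form is bounded with all its derivatives, $\D_+$ is one of the operators of \cite[Section 5]{CGK1}.

\subsection{Rigidity}
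The following theorem is our main result.

\begin{thm}\label{t:main}
Let $\G$ and $\G'$ be marked geometries and let $m,m'\ge n$. The following are equivalent.
\begin{enumerate}
\item $I_m(\G;a)=I_{m'}(\G';a)$ for all $a\in\cP$.
\item $I_m(\G;\cdot)-I_{m'}(\G';\cdot)$ is constant on some non-empty open subset of $\cP$.
\item $m=m'$, and $\G$ and $\G'$ are isomorphic.
\end{enumerate}
\end{thm}

The condition $n\ge2$ is necessary. For $n=1$ and $M=\R$, the formula of Proposition \ref{p:sf} gives the flux $\pm\frac1{2\pi}\int\tr a$, whatever the degree, the metric and the background connection.

\begin{cor}\label{c:main}
Let $m\ge n\ge2$.
\begin{enumerate}
\item If two smooth $U(N)$-connections on Euclidean space $\R^{2n-1}$ have the same homological index for all $a$ near $0$ in $\cP$, then they are gauge equivalent on the whole of $\R^{2n-1}$.
\item Given countably many pairwise non-isomorphic marked geometries, the single number $I_m(\G;a)$ separates all of them, for every $a$ in a dense $G_\delta$ subset of $\cP$.
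\end{enumerate}
\end{cor}

\subsection{Scaling limits of the homological index}
For $\la>0$ let $I_{m,\la}(\G;a)$ be the homological index of $\la^{-1/2}\D_+$. After a change of the variable $t$, this is $I_m$ for the geometry with metric $\la g$. By Theorem \ref{t:main}, no two of the functions $I_{m,\la}(\G;\cdot)$ coincide. Their limit as $\la\to\infty$, computed on Euclidean space in \cite{CGK1}, is by contrast local and independent of $m$.

The limit as $\la\to0$ is the Witten index. Our second result shows that a weak magnetic field at large distances can destroy this limit. Let $\sigma_1,\sigma_2,\sigma_3$ be $2\times2$ Clifford matrices, and let $h$ be a smooth real function equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

\begin{thm}\label{t:wit}
There are smooth real one-forms $a$ and $b$ on $\R^3$, with $a$ compactly supported and $|\partial^\alpha b(x)|\le C_\alpha(1+|x|)^{-1-|\alpha|}$ for all $\alpha$, with the following property. For the operator
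\[
\D_+=\partial_t+\sigma\cdot\big(-i\nabla+b+h(t)a\big)
\]
on $\R^4$, and for every $m\ge2$, the index $I_{m,\la}$ has no finite limit as $\la\to0$.
\end{thm}

This operator satisfies the hypotheses under which the anomaly is computed in \cite{CGK1}.

\subsection{Ideas from physics and from inverse problems}
In physical terms, the first derivative of $I_m$ is a current and the higher derivatives are correlation functions of currents. We let two currents oscillate rapidly against each other, as in the limit of Bjorken, Johnson and Low \cite{Bj,JL}. The leading term of the resulting expansion produces all matrix valued densities from the currents. The next term multiplies a density by the spectral parameter. Iterating, we obtain all moments along the branch cut of a fractional power, and these determine the resolvent of $A$ over $U$.

The closest earlier theorems known to us concern inverse problems. Kurylev and Lassas \cite{KL} recover a Dirac bundle over a compact manifold from boundary measurements at all frequencies; see also \cite{KOP,HLOS}. Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU} recover a closed manifold from one fractional power of its Laplacian, restricted to an open set. We borrow from them the idea of passing from a fractional power to all frequencies through moments. Their theorem was extended to complete manifolds in \cite{CO} and to Dirac operators on closed manifolds in \cite{QU}.

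In all of these works the datum is an operator acting on sections over the observation set, whereas ours is a gauge invariant trace. The new part of our argument is the passage from this trace to such an operator, in Sections \ref{s:res}--\ref{s:loc}. Section \ref{s:glo} then follows the boundary control method \cite{BK}, using the $C^*$-algebra of distance functions as in \cite{BD}. Theorem \ref{t:wit} is proved in Section \ref{s:wit}. It combines the zero mode of Loss and Yau \cite{LY}, perturbation arguments of the kind used in \cite{BE,El}, and a category argument in the spirit of \cite{Si}.

\section{Preliminaries}

\subsection{Notation}
Fix a marked geometry $\G$ and a degree $m\ge n$, and write $I(a):=I_m(\G;a)$. By \cite{Ch}, the operator $A_a$ and its powers are essentially selfadjoint on $C_c^\infty(M,S)$, and $e^{itA_a}$ propagates at unit speed. Let $\cH^k$, $k\in\mathbb Z$, be the Sobolev scale defined by $(1+A^2)^{1/2}$. By interior elliptic regularity $H^k_{\rm comp}\subset\cH^k\subset H^k_{\rm loc}$, and the scale is unchanged if $A$ is replaced by $A_a$.

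Over the chart we multiply sections by $(\det g)^{1/4}$, so that all kernels refer to Lebesgue measure. The matrix trace is denoted by $\tr$. If $W$ is a compactly supported section of $\End(S)$ and $K$ is a kernel which is smooth near $\supp W\times\supp W$, then $\Tr(WK)$ means $\int\tr\big(W(x)K(x,x)\big)dx$. We write $\partial_c$ for the derivative with respect to $a$ in the direction $c$, and $\{\cdot,\cdot\}$ for the anticommutator. Finally, put
\[
f(E)=f_m(E):=\frac m\pi\int_\R\frac{d\eta}{(1+\eta^2+E^2)^{m+1}}
=\frac{\Gamma(m+1/2)}{\sqrt\pi\,\Gamma(m)}\,(1+E^2)^{-m-1/2}.
\]
This is an even function with integral $1$.

\begin{lemma}\label{l:conv}
Let $H_0,H_1,\ldots$ be the Dirac operators of a family of Clifford connections on $S$ which is bounded in $C^\infty$ near $\overline U$. Let $\varphi_k$ be Borel functions with $|\varphi_k(E)|\le C(1+E^2)^{-n}$, and let $c_k\to c_0$ in $\cP$. Then the traces $\Tr\big(\ga(c_k)\varphi_k(H_k)\big)$ are bounded. They converge to $\Tr\big(\ga(c_0)\varphi_0(H_0)\big)$ if $\varphi_k(H_k)\to\varphi_0(H_0)$ weakly.
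\end{lemma}
\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $\overline U$ and supported close to it. By elliptic estimates, the operators $\chi\varphi_k(H_k)\chi:H^{-n}\to H^n$ are uniformly bounded. If they converge weakly on $L^2$, they therefore converge weakly between these spaces. Since $n>d/2$, point masses belong to $H^{-n}$. Hence the kernels are continuous and uniformly bounded, and they converge pointwise. The traces are integrals of these kernels over the diagonal.
\end{proof}

\subsection{A spectral flow formula}
Under abstract hypotheses, formulae of the following type are due to \cite{CGK2,CLPS}. We give a direct proof which applies to every complete manifold.

\begin{prop}\label{p:sf}
The index $I(a)$ exists, does not depend on the path in Definition \ref{d:ind}, and is continuous on $\cP$. For all $a,c\in\cP$,
\begin{equation}\label{eq:sf}
I(a+c)-I(a)=\int_0^1\Tr\big(\ga(c)f(A_{a+sc})\big)\,ds.
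\end{equation}
\end{prop}
\begin{proof}
Put $\Delta:=-\partial_t^2+A^2$ and let $\mathcal K^r$, $r\in\mathbb Z$, be the Sobolev scale defined by $(1+\Delta)^{1/2}$. We have
\[
\Delta_\pm:=\D_\mp\D_\pm=-\partial_t^2+A_{a(t)}^2\mp\ga(\dot a(t)).
\]
The operator $\Delta_\pm-\Delta$ has first order. Its coefficients are supported in $\R\times\overline U$ and are bounded with all derivatives. Since $\Delta_\pm\ge0$, it follows that $(1+\Delta_\pm)^{-1}:\mathcal K^r\to\mathcal K^{r+2}$ is bounded, with a bound depending only on finitely many derivatives of the path. Moreover, a compactly supported differential operator of order $k$ is of trace class from $\mathcal K^r$ to $\mathcal K^{-r'}$ when $r+r'>2n+k$. Therefore
\begin{equation}\label{eq:tel}
(1+\Delta_+)^{-m}-(1+\Delta_-)^{-m}=2\sum_{j=1}^m(1+\Delta_+)^{-j}\ga(\dot a)(1+\Delta_-)^{j-m-1}
\end{equation}
is of trace class.

Let $\D$ be the odd selfadjoint operator with entries $\D_\pm$. Linear interpolation between two paths with the same ends gives a family $\D_s=\D+sP$, where $P$ is odd, of order zero and compactly supported. Since $2m+2>2n+1$, the derivative of $(1+\D_s^2)^{-m}$ exists in trace norm. Its supertrace is that of $-m\{\D_s,P\}(1+\D_s^2)^{-m-1}$. This vanishes by cyclicity, because $\D_s$ is odd. So $I(a)$ does not depend on the path.

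Now use the path $a(\ep t)$, and let $B_j^\ep:=(1+\Delta_-)^{j-m-1}(1+\Delta_+)^{-j}$ be the corresponding products. They are uniformly bounded from $\mathcal K^{-m-1}$ to $\mathcal K^{m+1}$ for $\ep\le1$. As $m+1>n$, their kernels are continuous and uniformly bounded over $\R\times\overline U$. By \eqref{eq:tel},
\[
I(a)=2\sum_{j=1}^m\int_\R\int_U\tr\big(\ga(\dot a(s))\,B_j^\ep(s/\ep,x;s/\ep,x)\big)\,dx\,ds.
\]
Fix $s$ and translate $t$ by $s/\ep$. The operators $\Delta_\pm$ then converge strongly in the scale $\mathcal K^r$ to $-\partial_t^2+A_{a(s)}^2$, and so do their resolvents. The kernel in the integrand therefore tends to the diagonal value of $(1-\partial_t^2+A_{a(s)}^2)^{-m-1}$, which is $\frac1{2m}f(A_{a(s)})(x,x)$. Dominated convergence gives
\[
I(a)=\int_\R\Tr\big(\ga(\dot a(s))f(A_{a(s)})\big)\,ds
\]
for every path, and \eqref{eq:sf} follows. Continuity follows from Lemma \ref{l:conv}.
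\end{proof}

\section{Resolvent expansions}\label{s:res}
This section expresses the second derivative of $I$ through a kernel which is smooth and decays exponentially in the spectral parameter.

\begin{notation}
For $a\in\cP$ and $z\notin\R$ put
\[
L:=A_a-z,\qquad R=R_a(z):=L^{-1}.
\]
In Sections \ref{s:res}--\ref{s:loc}, the letter $c$ denotes an element of $\cP$ with compact support in $U$, and
\[
U_c:=U\setminus\supp c,\qquad G=G_{a,c}(z):=R\,\ga(c)\,R.
\]
Let $\Sigma:=\{z:|\operatorname{Im}z|\ge1/2+|\operatorname{Re}z|\}$. The function $f$ extends holomorphically to the complement of the two cuts $\pm i[1,\infty)\subset\Sigma$. We orient $\partial\Sigma$ so that $f(A_a)=\frac1{2\pi i}\int_{\partial\Sigma}f(z)R_a(z)\,dz$.
\end{notation}

Over $U$ the resolvent differs from a parametrix by a smooth kernel. Its kernel is thus smooth off the diagonal, and for fixed $z$ it satisfies
\begin{equation}\label{eq:sing}
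R(x,y)=E_y(x-y)+o\big(|x-y|^{1-d}\big)
\end{equation}
locally uniformly. Here $E_y$ is the fundamental solution, homogeneous of degree $1-d$, of the constant coefficient operator $-i\sum_j\ga_y(dx^j)\partial_j$. For $v\ne0$ the matrix $E_y(v)$ is a non-zero multiple of Clifford multiplication by $v$. In particular $R(x,y)$ is invertible when $x$ and $y$ are distinct and sufficiently close.

\begin{lemma}\label{l:dec}
On $U_c\times U_c$ the kernel of $G$ is smooth, is holomorphic in $z$, and satisfies $LG=0=GL$. On compact subsets each of its derivatives is $O(e^{-\ep|z|})$ for $z\in\Sigma$, with some $\ep>0$. If $p\in\cP$ is supported in $U_c$, the same bounds hold uniformly for the difference quotients in the direction $p$, and
\begin{equation}\label{eq:dG}
\partial_pG=-R\ga(p)G-G\ga(p)R.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi_0$ be the indicator function of $\supp c$ and let $\chi\in C_c^\infty(U_c)$ be real. For $\operatorname{Im}z>0$ we have $R=i\int_0^\infty e^{izt}e^{-itA_a}dt$, and there is a similar formula for $\operatorname{Im}z<0$. Finite propagation speed gives $\|\chi R\chi_0\|=O(e^{-\ep|z|})$ on $\Sigma$.

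On $U_c$ we have $A_a^kR\chi_0=z^kR\chi_0$. Interior estimates therefore give the same bound, with a smaller $\ep$, for $\chi R\chi_0:L^2\to\cH^k$. The assertions about $G$ follow from
\[
\chi G\chi=\big(\chi R(z)\chi_0\big)\,\ga(c)\,\big(\chi R(\bar z)\chi_0\big)^*.
\]
Those about the direction $p$ follow from $R_{a+sp}-R_a=-sR_{a+sp}\ga(p)R_a$, since $R_{a+sp}(z)$ is bounded on each $\cH^k$, uniformly for $|s|\le1$ and $z\in\Sigma$.
\end{proof}

\begin{notation}
For $j\ge0$ define smooth kernels on $U_c\times U_c$, and their diagonal values, by
\[
K_j:=\frac1{2\pi i}\int_{\partial\Sigma}z^jf(z)G(z)\,dz,\qquad \rho_j(x):=K_j(x,x).
\]
They depend on $a$ and $c$, and they satisfy $A_aK_j=K_{j+1}$.
\end{notation}

\begin{prop}\label{p:hess}
If $w\in\cP$ is supported in $U_c$, then
\[
\partial_c\partial_wI(a)=-\int\tr\big(\ga(w)\rho_0\big)\,dx.
\]
\end{prop}
\begin{proof}
By \eqref{eq:sf} and Lemma \ref{l:conv}, $\partial_wI(a)=\Tr\big(\ga(w)f(A_a)\big)$. Furthermore,
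\[
\frac{f(A_{a+sc})-f(A_a)}s=-\frac1{2\pi i}\int_{\partial\Sigma}f(z)R_{a+sc}(z)\ga(c)R_a(z)\,dz.
\]
The estimates in the proof of Lemma \ref{l:dec} are uniform in $s$, so this kernel converges to $-K_0$ in $C^\infty(U_c\times U_c)$.
\end{proof}

The $\rho_j$ are moments in the following sense. Let $q$ be a polynomial divisible by $(1+z^2)^{m+1}$. By Lemma \ref{l:dec} we may collapse $\partial\Sigma$ onto the cuts, across which $f$ changes sign. This gives
\begin{equation}\label{eq:mom}
\frac1{2\pi i}\int_{\partial\Sigma}q(z)f(z)G(z;x,x)\,dz=\int_\R q(i\mu)F_m(\mu)G(i\mu;x,x)\,d\mu,
\end{equation}
where, for a constant $\kappa_m\ne0$,
\[
F_m(\mu)=\begin{cases}\kappa_m\sgn(\mu)(\mu^2-1)^{-m-1/2}&\text{if }|\mu|>1,\\0&\text{if }|\mu|\le1.\end{cases}
\]
The function $F_m$ is odd because $f$ is even and $z\mapsto-z$ preserves the oriented contour.

We use \eqref{eq:mom} together with a standard fact: if $e^{\ep|\mu|}\varphi(\mu)$ is integrable and all moments of $\varphi$ vanish, then $\varphi=0$. Indeed, the Fourier transform of $\varphi$ is then analytic and vanishes to infinite order at the origin.

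\section{High frequency expansions of the homological index}
Proposition \ref{p:hess} gives access only to certain components of $\rho_0$. To reach the other components and the higher moments, we differentiate once more in a rapidly oscillating direction.

\begin{notation}
Let $\zeta\ne0$ be a constant real covector on $\R^d$, and let $p$ be a smooth one-form with values in $M_N(\C)$. Put $\tau:=\ga(\zeta)^{-1}=|\zeta|_g^{-2}\ga(\zeta)$ and $P:=\ga(p)$. For a smooth kernel $K$ define
\begin{align*}
\Lambda_1(K)(x)&:=\big(\tau PK-KP\tau\big)(x,x),\\
\Lambda_2(K)(x)&:=\big(\tau[A_a,\tau P]K-K[A_a,P\tau]\tau\big)(x,x),
\end{align*}
where the products are compositions of operators. We extend $\partial_p$ complex linearly to forms $p$ which are not selfadjoint.
\end{notation}

\begin{lemma}\label{l:exp}
Let $p$ and the smooth section $W$ of $\End(S)$ have compact support in $U_c$, and put $\phi_k(x):=e^{ik\zeta\cdot x}$. As $k\to\infty$,
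\[
-\partial_{\phi_kp}\Tr(\phi_{-k}WK_j)=\frac1k\int\tr\big(W\Lambda_1(K_j)\big)\,dx-\frac1{k^2}\int\tr\big(W\Lambda_2(K_j)\big)\,dx+O(k^{-3}).
\]
\end{lemma}
\begin{proof}
Put $R^{(k)}:=\phi_{-k}R\phi_k$ over $U$, and let $\chi\in C_c^\infty(U_c)$ equal $1$ near both supports. By \eqref{eq:dG} and cyclicity,
\begin{equation}\label{eq:two}
-\partial_{\phi_kp}\Tr(\phi_{-k}WG)=\Tr(WR^{(k)}PG\chi)+\Tr(PR^{(-k)}WG\chi).
\end{equation}
For $v\in C_c^\infty(U,S)$ we have $L(\phi_k\tau v)=\phi_k(kv+L\tau v)$. Applying $R$ gives $R^{(k)}v=k^{-1}\tau v-k^{-1}R^{(k)}L\tau v$, and hence
\[
R^{(k)}v=k^{-1}\tau v-k^{-2}\tau L\tau v+k^{-3}\big(\tau(L\tau)^2v-R^{(k)}(L\tau)^3v\big).
\]
We insert this identity into \eqref{eq:two}. The operators $R^{(\pm k)}$ are uniformly bounded for $z\in\Sigma$. By Lemma \ref{l:dec}, the last bracket contributes $O(k^{-3}e^{-\ep|z|})$. The remaining terms are
\[
k^{-1}\Tr\big((W\tau P-P\tau W)G\big)-k^{-2}\Tr\big(W\tau L\tau PG+WGP\tau L\tau\big).
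\]
Since $LG=0=GL$ and $z$ is scalar, we have $L\tau PG=[A_a,\tau P]G$ and $GP\tau L=-G[A_a,P\tau]$. Now multiply by $z^jf(z)/2\pi i$ and integrate over $\partial\Sigma$.
\end{proof}

Fix an open neighbourhood $\mathcal O$ of $0$ in $\cP$. We say that a relation holds \emph{identically} on an open set $V\subset U$ if it holds for every $a\in\mathcal O$, for every $c$, and at every point of $V\cap U_c$. Objects attached to a second marked geometry $\G'$ and a degree $m'$ carry a prime.

\begin{prop}\label{p:tra}
Let $W$ and $W'$ be smooth sections of $\End(S)$ and $\End(S')$ over $V$, independent of $a$ and $c$. Suppose that $\tr(W\rho_j)=\tr(W'\rho_j')$ identically on $V$. Then, for all $\zeta$ and $p$,
\[
\tr\big(W\Lambda_i(K_j)\big)=\tr\big(W'\Lambda_i'(K_j')\big),\qquad i=1,2,
\]
identically on $V$.
\end{prop}
\begin{proof}
Let $\chi\in C_c^\infty(V\cap U_c)$. We may cut off $p$ so that it is supported in $U_c$, without changing it near $\supp\chi$. Integrate the hypothesis against $\chi\phi_{-k}$, apply $\partial_{\phi_kp}$, and compare the coefficients of $k^{-1}$ and $k^{-2}$ in Lemma \ref{l:exp}. As $\chi$ is arbitrary, the result follows.
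\end{proof}

The case $W'=0$ is a statement about $\G$ alone. Note also that
\begin{equation}\label{eq:L1}
\tr\big(W\Lambda_1(K_j)\big)=\tr\big((W\tau P-P\tau W)\rho_j\big).
\end{equation}

\section{Recovering the local geometry}\label{s:loc}

\subsection{Preliminaries on Clifford algebras}
Fix a point $x\in U$ and an orthonormal coframe $e^1,\ldots,e^d$ at $x$. Write $\ga_l:=\ga(e^l)$, and let $\ga_\Omega$ be the ordered product over a subset $\Omega\subset\{1,\ldots,d\}$. By Assumption \ref{a:geo},
\begin{equation}\label{eq:basis}
\End(S_x)=\bigoplus_{|\Omega|\text{ even}}\ga_\Omega\,M_N(\C).
\end{equation}
Since $d\ge3$, the matrices $\ga_1,\ldots,\ga_d$ are linearly independent over $M_N(\C)$.

\begin{lemma}\label{l:irr}
Let $\cW\subset\End(S_x)$ be a non-zero complex subspace which is invariant under all the maps $W\mapsto W\tau P-P\tau W$. Then $\cW=\End(S_x)$.
\end{lemma}
\begin{proof}
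Let $T\in M_N(\C)$ and $l\ne r$. Take $\tau=\ga_l$, and $P=\ga_lT$ or $P=\ga_rT$. This shows that $\cW$ is invariant under $[\,\cdot\,,T]$ and under $\{\,\cdot\,,\ga_l\ga_rT\}$.

The square of $\{\,\cdot\,,\ga_l\ga_r\}$ is $-4$ times the projection onto the summands in \eqref{eq:basis} with $|\Omega\cap\{l,r\}|$ even. Two even subsets are never complementary, because $d$ is odd, so these projections separate the summands. Hence $\cW=\bigoplus\ga_\Omega\cW_\Omega$ for subspaces $\cW_\Omega\subset M_N(\C)$.

If $l$ and $r$ are both outside $\Omega$, or both inside, then $\{\ga_\Omega X,\ga_l\ga_rT\}=\ga_\Omega\ga_l\ga_r\{X,T\}$. Taking $T=1$ shows that all the $\cW_\Omega$ coincide. This common subspace is invariant under commutators and anticommutators with every $T$. It is therefore a non-zero ideal of $M_N(\C)$.
\end{proof}

\begin{lemma}\label{l:jet}
Let $Q_1,\ldots,Q_d\in\End(S_x)$ satisfy $[\ga_l\ga_r,Q_l]=2Q_r$ for all $l\ne r$. Then every $Q_l$ vanishes.
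\end{lemma}
\begin{proof}
Put $J:=\ga_l\ga_r$. As $J^2=-1$, every commutator with $J$ anticommutes with $J$. This applies to $Q_l=-\frac12[J,Q_r]$. Hence $Q_r=JQ_l$, that is, $\ga_rQ_r=-\ga_lQ_l$. Using three distinct indices we obtain $\ga_lQ_l=-\ga_lQ_l$.
\end{proof}

These equations arise from $\Lambda_2$. Choose $\zeta=e^l$ and $p(x)=e^r$ with $l\ne r$, so that $\tau P=J=-P\tau$ at $x$. We have $[\ga_l,J]=2\ga_r$ and $[\ga_r,J]=-2\ga_l$, and the other generators commute with $J$. Let $\partial^{(1)}_s$ and $\partial^{(2)}_s$ be the derivatives of a kernel along $e_s$ in its first and second variables. At $(x,x)$ we obtain
\begin{equation}\label{eq:L2}
\Lambda_2(K)=-2i\big(J\,\partial_l^{(1)}K-\partial_r^{(1)}K+\partial_l^{(2)}K\,J+\partial_r^{(2)}K\big)+\ell\big(K(x,x)\big),
\end{equation}
where the linear map $\ell$ does not depend on $K$. If a kernel $Z$ vanishes on the diagonal near $x$, then $\partial^{(2)}_sZ=-\partial^{(1)}_sZ$ there, and \eqref{eq:L2} becomes
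\begin{equation}\label{eq:LZ}
\Lambda_2(Z)(x)=2\big([\ga_l\ga_r,Q_l]-2Q_r\big),\qquad Q_s:=-i\partial_s^{(1)}Z(x,x).
\end{equation}
For such a kernel we also have $(A_aZ)(x,x)=\sum_s\ga_sQ_s$.

\subsection{Non-degeneracy}

\begin{prop}\label{p:nd}
Let $j\ge0$ and let $W$ be a smooth section of $\End(S)$ over an open set $V\subset U$. If $\tr(W\rho_j)=0$ identically on $V$, then $W=0$.
\end{prop}
\begin{proof}
Let $\cW_x$ be the space of values at $x$ of all sections with this property. By Proposition \ref{p:tra} and \eqref{eq:L1}, it is invariant in the sense of Lemma \ref{l:irr}. So $\rho_j=0$ identically on the open set $V_0$ where $W\ne0$.

Proposition \ref{p:tra} now gives $\Lambda_2(K_j)=0$ identically on $V_0$. We apply \eqref{eq:LZ} and Lemma \ref{l:jet} to $Z=K_j$. Since $K_{j+1}=A_aK_j$, we find that $\rho_{j+1}=0$ identically on $V_0$. By induction the same holds for all higher moments.

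Suppose that $x\in V_0$. By \eqref{eq:mom}, we have $G(i\mu;x,x)=0$ for $|\mu|>1$ and for every $c$ supported away from $x$. This means that $R(x,y)\ga_y(\xi)R(y,x)=0$ for all $y\in U\setminus\{x\}$ and all covectors $\xi$, which contradicts \eqref{eq:sing}. Hence $V_0$ is empty.
\end{proof}

In particular, by Proposition \ref{p:hess}, the mixed second derivatives of $I$ in directions with disjoint supports do not all vanish. So the homological index is never the integral of a local density when $n\ge2$.

\subsection{The conformal class and the connection}
For the rest of this section we assume that $I_m(\G;\cdot)-I_{m'}(\G';\cdot)$ is constant on $\mathcal O$. By Proposition \ref{p:hess},
\begin{equation}\label{eq:cur}
\tr\big(\ga(\xi)\rho_0\big)=\tr\big(\ga'(\xi)\rho_0'\big)
\end{equation}
identically on $U$, for every one-form $\xi$.

\begin{lemma}
There is a smooth real function $u$ on $U$ with $g'=e^{2u}g$.
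\end{lemma}
\begin{proof}
Put $\xi:=dx^1$ and $\eta:=dx^2$, and consider the linear form
\[
\Theta(\zeta):=\tr\Big(\big(\ga(\xi)\ga(\zeta)\ga(\eta)-\ga(\eta)\ga(\zeta)\ga(\xi)\big)\rho_0\Big).
\]
By \eqref{eq:cur}, Proposition \ref{p:tra} and \eqref{eq:L1},
\[
|\zeta|_{g'}^2\,\Theta(\zeta)=|\zeta|_g^2\,\Theta'(\zeta).
\]
For $\zeta=dx^3$, the matrix multiplying $\rho_0$ is twice Clifford multiplication by a non-zero decomposable three-form, so it vanishes nowhere. By Proposition \ref{p:nd}, the points at which $\Theta\ne0$ for some $a$ and $c$ are dense in $U$. The polynomial $|\zeta|_g^2$ is irreducible over $\C$, since $d\ge3$. At such points it must therefore divide $|\zeta|_{g'}^2$. By continuity the two metrics are proportional throughout $U$.
\end{proof}

We can now compare the two operators on one bundle. For a suitable sign $\epsilon=\pm1$, the Clifford actions $\ga$ and $\epsilon e^u\ga'$ of the metric $g$ have the same volume element. As $U$ is a ball, there is a unitary $M_N(\C)$-linear identification of $S'|_U$ with $S|_U$ under which $\ga'=\epsilon e^{-u}\ga$. In our normalisation of sections, the conformal covariance of the Dirac operator \cite{Hi} reads
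\[
A_a'=\epsilon e^{-u/2}\widetilde A_ae^{-u/2},\qquad \widetilde A_a:=A_a+\ga(b).
\]
Here $b$ is a one-form with selfadjoint values in $M_N(\C)$, the difference of the two twisting connections. Over $U$ put
\[
\omega:=\epsilon e^u,\qquad \widetilde L:=\widetilde A_a-z\omega,\qquad \widetilde R:=\epsilon e^{-u/2}R'e^{-u/2}.
\]
Define $\widetilde G$, $\widetilde K_j$ and $\widetilde\rho_j$ from $G'$, $K_j'$ and $\rho_j'$ by the same rule as $\widetilde R$.

Then $\widetilde R$ is a two-sided fundamental solution of $\widetilde L$, and it satisfies \eqref{eq:sing} with the same $E_y$ as $R$. We have $\widetilde G=\widetilde R\ga(c)\widetilde R$. On $U_c\times U_c$ the analogue of \eqref{eq:dG} holds, and
\[
\widetilde L\widetilde G=0=\widetilde G\widetilde L,\qquad \widetilde A_a\widetilde K_j=\omega\widetilde K_{j+1}.
\]
Since $z\omega$ is scalar, the proof of Lemma \ref{l:exp} applies without change. So Proposition \ref{p:tra} holds with tildes in place of primes, where $\widetilde\Lambda_1=\Lambda_1$ and $\widetilde\Lambda_2$ is formed with $\widetilde A_a$.

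\begin{lemma}\label{l:zero}
We have $\rho_0=\widetilde\rho_0$ identically on $U$, and $b$ is a scalar one-form.
\end{lemma}
\begin{proof}
Consider the sections $W$ with $\tr(W\rho_0)=\tr(W\widetilde\rho_0)$ identically. By \eqref{eq:cur} they include the $\ga(\xi)$. By Proposition \ref{p:tra}, their values at each point form an invariant subspace in the sense of Lemma \ref{l:irr}. This proves the first assertion.

It follows that $\Lambda_2(K_0)=\widetilde\Lambda_2(\widetilde K_0)$. Take $p=T\zeta$ with $T\in M_N(\C)$ constant, so that $\tau P=P\tau=T$. With $Y:=[\ga(b),T]$, the identity becomes
\[
\tau Y\rho_0=\rho_0Y\tau.
\]
Thus $\tr\big((X\tau Y-Y\tau X)\rho_0\big)=0$ identically, for every smooth section $X$ of $\End(S)$. Proposition \ref{p:nd} gives $X\tau Y=Y\tau X$. Hence $\tau Y$ is scalar, so $Y$ is a multiple of $\ga(\zeta)$. As $\zeta$ is arbitrary, $Y=0$. The coefficients of $b$ therefore commute with every $T$.
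\end{proof}

We remain free to change the identification of $S'$ with $S$ by a scalar phase. This adds an arbitrary exact real form to $b$ and leaves every $\widetilde\rho_j$ unchanged.

\begin{lemma}\label{l:all}
The function $\omega$ is constant, and $\rho_j=\omega^j\widetilde\rho_j$ identically on $U$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Suppose that the identity holds for some $j$. Then the kernel
\[
Z(x,y):=K_j(x,y)-\epsilon^je^{j(u(x)+u(y))/2}\widetilde K_j(x,y)
\]
vanishes on the diagonal. Fix a point $x$, and choose the phase so that $b(x)=0$. At this point $\widetilde A_a=A_a$ and $\widetilde\Lambda_2=\Lambda_2$. Proposition \ref{p:tra}, applied to the pairs $(W,\omega^jW)$, gives $\Lambda_2(K_j)=\omega^j\Lambda_2(\widetilde K_j)$ at $x$. So the only terms of $\Lambda_2(Z)(x)$ which survive are those in which a derivative in \eqref{eq:L2} falls on the exponential. Comparing with \eqref{eq:LZ}, we obtain
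\begin{equation}\label{eq:key}
[\ga_l\ga_r,Q_l]-2Q_r=\frac{ij}2\,du(e_l)\,\{\ga_l\ga_r,\rho_j\},\qquad l\ne r.
\end{equation}

If $j\,du=0$, Lemma \ref{l:jet} shows that all $Q_s$ vanish. Then
\[
0=(A_aZ)(x,x)=\rho_{j+1}(x)-\omega^{j+1}\widetilde\rho_{j+1}(x).
\]
In particular, the identity for $j=0$, which is Lemma \ref{l:zero}, implies the identity for $j=1$.

We may therefore use \eqref{eq:key} with $j=1$. Taking the trace gives
\[
-2\tr Q_r=i\,du(e_l)\tr(\ga_l\ga_r\rho_1).
\]
Suppose that $du\ne0$ somewhere. On a small open set choose a smooth orthonormal coframe with $e^1=du/|du|$. The choice $(l,r)=(3,2)$ gives $\tr Q_2=0$. The choice $(l,r)=(1,2)$ then gives $\tr(\ga_1\ga_2\rho_1)=0$ identically on this set, which contradicts Proposition \ref{p:nd}. Hence $du=0$, and the induction proceeds for all $j$.
\end{proof}

\subsection{The scale, the degree and the resolvent}

\begin{thm}\label{t:loc}
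We have $m=m'$, and $g=g'$ on $U$. There is a unitary $M_N(\C)$-linear identification of $S'|_U$ with $S|_U$ under which $A'=A$ over $U$ and
\[
\langle v,(A-z)^{-1}w\rangle=\langle v,(A'-z)^{-1}w\rangle
\]
for all $v,w\in L^2(U,S)$ and all $z\notin\R$.
\end{thm}
\begin{proof}
Take $a=0$. By Lemma \ref{l:all}, for every polynomial $q$ and every $x\in U_c$,
\[
\int_{\partial\Sigma}q(z)f_m(z)G(z;x,x)\,dz=\int_{\partial\Sigma}q(\omega z)f_{m'}(z)\widetilde G(z;x,x)\,dz.
\]
Let $q$ run through the multiples of $(1+z^2)^{m+1}(\omega^2+z^2)^{m'+1}$, and apply \eqref{eq:mom} to both sides. Uniqueness in the moment problem gives
\[
F_m(\mu)\,G(i\mu;x,x)=|\omega|^{-1}F_{m'}(\mu/\omega)\,\widetilde G(i\mu/\omega;x,x)
\]
for all real $\mu\notin\{0,\pm1,\pm\omega\}$. Since $c$ is arbitrary away from $x$, it follows that
\begin{equation}\label{eq:prod}
F_m(\mu)\,R(x,y)\,C\,R(y,x)=|\omega|^{-1}F_{m'}(\mu/\omega)\,\widetilde R(x,y)\,C\,\widetilde R(y,x)
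\end{equation}
for $x\ne y$ and every $C=\ga_y(\xi)T$ with $T\in M_N(\C)$. Here $R$ is evaluated at $i\mu$ and $\widetilde R$ at $i\mu/\omega$.

Let $x\to y$ in \eqref{eq:prod}. The two kernels have the same leading singularity, so $F_m(\mu)=|\omega|^{-1}F_{m'}(\mu/\omega)$. Comparing supports gives $|\omega|=1$, and comparing the rates of decay gives $m=m'$. Since $F_m$ is odd, $\omega=1$. Thus $u=0$, $\ga'=\ga$ and $\widetilde R=R'$.

Now fix $\mu$ with $|\mu|>1$ and a point $y\in U$. For $x$ in a small punctured ball about $y$, the four kernels in \eqref{eq:prod} are invertible. Put
\[
\alpha:=R(x,y)^{-1}R'(x,y),\qquad \beta:=R'(y,x)R(y,x)^{-1}.
\]
Then $\alpha C\beta=C$ for all $C$ as above. Taking $C=\ga_r$ gives $\beta=\ga_r\alpha^{-1}\ga_r$. Hence $\alpha$ commutes with every $\ga_l\ga_rT$, and by \eqref{eq:basis} it is a non-zero scalar $\alpha(x)$.

Apply $A'-i\mu=A+\ga(b)-i\mu$ to the relation $R'(x,y)=\alpha(x)R(x,y)$. This gives $\ga(-i\,d\alpha+\alpha b)=0$, that is, $b=i\,d\alpha/\alpha$. Thus $db=0$ near $y$, and so on all of $U$. After a change of phase we have $b=0$, and \eqref{eq:prod} is unaffected.

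With this identification, $\alpha$ is constant on the punctured ball, and \eqref{eq:sing} shows that it equals $1$. So $R'(\cdot,y)-R(\cdot,y)$ lies in the kernel of $A-i\mu$ on $U$ and vanishes near $y$. By the weak unique continuation property of Dirac operators it vanishes on $U$. The resolvents therefore agree over $U$ for $z=i\mu$ with $|\mu|>1$, and for all $z\notin\R$ by analyticity.
\end{proof}

\section{Recovering the global geometry}\label{s:glo}
We use Tataru's unique continuation theorem \cite{Ta}, in its version for systems with scalar principal part \cite{EINT}. For the formulation on vector bundles see \cite{KOP}.

\begin{quote}
\emph{Let $V\subset M$ be open. A smooth solution of $(\partial_t^2+A^2)\psi=0$ which vanishes on $(-r,r)\times V$ vanishes at every point $(t,x)$ with $|t|+\dist(x,V)<r$.}
\end{quote}

This follows from the local theorem by continuation along a path from $V$ to $x$, so it needs no assumption at infinity.

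\begin{lemma}\label{l:ctrl}
Let $V\subset M$ be open and non-empty, and let $r>0$. The vectors $e^{itA}v$, with $|t|<r$ and $v\in L^2(V,S)$, span a dense subspace of $L^2(V^r,S)$, where $V^r:=\{x:\dist(x,V)<r\}$.
\end{lemma}
\begin{proof}
They lie in this space by finite propagation speed. If $w$ is orthogonal to all of them, then $e^{itA}w$ vanishes on $(-r,r)\times V$. Convolve in $t$ with a mollifier supported in $(-\delta,\delta)$. The result is a smooth solution of the wave equation, and by the theorem above it vanishes on $\{0\}\times V^{r-\delta}$. Letting $\delta\to0$ gives $w=0$ on $V^r$.
\end{proof}

\begin{lemma}\label{l:sep}
The functions $e^{-\dist(p,\cdot)}$, $p\in U$, generate the $C^*$-algebra $C_0(M)$.
\end{lemma}
\begin{proof}
They are positive, and they vanish at infinity because $M$ is complete. By the Stone--Weierstrass theorem it suffices to show that they separate points.

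Suppose that $\dist(p,x)=\dist(p,y)$ for all $p\in U$. Choose $p\in U\setminus\{x\}$ and an interior point $q\in U$ of a minimising geodesic from $p$ to $x$. Then $\dist(p,y)=\dist(p,q)+\dist(q,y)$. So the segment from $p$ to $q$, followed by a minimising geodesic from $q$ to $y$, is minimising and has no corner. It is a geodesic with the same initial direction and the same length as the first one. Hence $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (3) implies (1), and (1) implies (2). Assume (2), and let $a_0$ be a point of the open set. By \eqref{eq:sf} we may add $ia_0$ to both connections and so assume that $a_0=0$. This does not affect (3), because isomorphisms respect the markings. Theorem \ref{t:loc} now gives $m=m'$ and
\[
\langle v,e^{itA}w\rangle=\langle v,e^{itA'}w\rangle,\qquad v,w\in L^2(U,S),\quad t\in\R.
\]
By Lemma \ref{l:ctrl} and connectedness, the rule $e^{itA}v\mapsto e^{itA'}v$ extends to a unitary operator $\mathcal U:L^2(M,S)\to L^2(M',S')$. It satisfies $\mathcal UA\mathcal U^*=A'$, and on $L^2(U,S)$ it is the given identification.

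Let $p\in U$. Small metric balls about $p$ are the same subsets of $U$ in both manifolds. Applying Lemma \ref{l:ctrl} to them, we see that for every $r>0$ the operator $\mathcal U$ maps the sections over the ball of radius $r$ about $p$ in $M$ onto those over the corresponding ball in $M'$. These are the spectral subspaces of multiplication by the distance to $p$. So $\mathcal U$ conjugates $e^{-\dist(p,\cdot)}$ into its counterpart on $M'$. By Lemma \ref{l:sep} and Gelfand duality there is a homeomorphism $\Phi:M\to M'$ with
\[
\mathcal U\varphi\,\mathcal U^*=\varphi\circ\Phi^{-1},\qquad \varphi\in C_0(M).
\]

The space $C_c^\infty(M,S)$ consists of the compactly supported elements of $\bigcap_k\operatorname{Dom}A^k$. Hence $\mathcal U$ maps it onto $C_c^\infty(M',S')$. For $\varphi\in C_c^\infty(M)$, multiplication by $\varphi\circ\Phi^{-1}$ thus preserves $C_c^\infty(M',S')$, so this function is smooth. By symmetry $\Phi$ is a diffeomorphism. Being an isomorphism of modules of smooth sections, $\mathcal U$ is induced by a smooth bundle isomorphism covering $\Phi$.

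Since $[A,\varphi]=-i\ga(d\varphi)$, this bundle map intertwines the Clifford actions. Hence $\Phi$ is an isometry, and the bundle map is unitary because $\mathcal U$ is. Finally, the two connections differ by a one-form with values in the commutant of $\ga$. Its Clifford contraction is zero, because the Dirac operators agree. The one-form therefore vanishes, by the linear independence noted after \eqref{eq:basis}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
An isometry of $\R^d$ which fixes $U$ pointwise is the identity, and a unitary bundle map commuting with $\ga$ is a $U(N)$-valued function. This gives (1). For two non-isomorphic geometries, the set on which the indices agree is closed by Proposition \ref{p:sf}, and it has empty interior by Theorem \ref{t:main}. So (2) follows from Baire's theorem.
\end{proof}

\section{Non-existence of the Witten index}\label{s:wit}
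In this section $M=\R^3$ and $N=1$. For a real one-form $b$ put $D_b:=\sigma\cdot(-i\nabla+b)$, and write $I_{m,\la}(b;a)$ for the index with background $b$. By \eqref{eq:sf} and scaling,
\begin{equation}\label{eq:sfl}
I_{m,\ep^2}(b;a+c)-I_{m,\ep^2}(b;a)=\frac1\ep\int_0^1\Tr\big((\sigma\cdot c)\,f_m(\ep^{-1}D_{b+a+sc})\big)\,ds.
\end{equation}
Local smooth convergence of $b$ implies strong resolvent convergence of $D_b$, since $C_c^\infty$ is a common core. By Lemma \ref{l:conv}, each $I_{m,\la}$ is therefore continuous in $(b,a)$ for this topology.

We show that a zero mode makes the index jump at low energy, and that a zero mode can be created by a change of $b$ at arbitrarily large distances.

\begin{lemma}\label{l:jump}
Suppose that $\ker D_{b+a}$ is one-dimensional. Then there is a $c\in\cP$ such that
\[
\lim_{\ep\to0}\big(I_{m,\ep^2}(b;a+\ep c)-I_{m,\ep^2}(b;a)\big)>1/4.
\]
\end{lemma}
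\begin{proof}
Put $H:=D_{b+a}$. Let $\psi$ be a unit vector in its kernel, and let $\Pi$ be the projection onto $\psi$. The vector field $\psi^*\sigma\psi$ has length $|\psi|^2$, and by unique continuation it does not vanish identically on $U$. So there is a $c\in\cP$ for which $\nu:=\langle\psi,C\psi\rangle$, where $C:=\sigma\cdot c$, is so large that $\int_0^\nu f_m>1/4$.

As $\ep\to0$ we have $(\ep^{-1}H-z)^{-1}\to-z^{-1}\Pi$ strongly. For $s\in[0,1]$ and $|\operatorname{Im}z|>\|C\|$, the Neumann series then gives
\[
(\ep^{-1}H+sC-z)^{-1}\to(s\nu-z)^{-1}\Pi
\]
strongly. By the Stone--Weierstrass theorem, $f_m(\ep^{-1}H+sC)\to f_m(s\nu)\Pi$ strongly. Since $f_m(E/\ep)\le f_m(E)$ for $\ep\le1$, Lemma \ref{l:conv} applies to the operators $H+\ep sC$. By \eqref{eq:sfl} and bounded convergence, the limit in question is $\int_0^1\nu f_m(s\nu)\,ds>1/4$.
\end{proof}

For $b\in L^3$ put
\[
Y(b):=|D_0|^{-1/2}(\sigma\cdot b)|D_0|^{-1/2},\qquad X(b):=\sgn D_0+Y(b).
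\]
The embedding $\dot H^{1/2}\subset L^3$ gives $\|Y(b)\|\le C\|b\|_3$. By Rellich's theorem and approximation, $Y(b)$ is compact. So $X(b)$ has discrete spectrum in $(-1,1)$.

If $b\in L^2\cap L^\infty$, then $|D_0|^{-1/2}$ maps $\ker X(b)$ bijectively onto $\ker D_b$. Indeed, a solution $\psi\in\dot H^{1/2}$ of $D_b\psi=0$ has $D_0\psi\in L^{6/5}\subset\dot H^{-1}$, so that $\psi\in L^2$. Conversely, $\ker D_b\subset H^1$.

For $r>0$ put $b^{[r]}(x):=r^{-1}b(x/r)$. Then $Y(b^{[r]})=U_rY(b)U_r^*$, where the unitary dilations $U_r$ commute with $X(0)$ and tend weakly to zero as $r\to\infty$.

\begin{lemma}\label{l:glue}
There are real one-forms $b_1,b_2$ in $C_c^\infty(\R^3\setminus\{0\})$ with the following property. Let $b\in C_c^\infty(\R^3)$ be such that $X(b)$ is invertible. Then for every sufficiently large $r$ there is an $s\in[-1,1]$ such that the Dirac operator of $b+(b_1+sb_2)^{[r]}$ has a one-dimensional kernel.
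\end{lemma}
\begin{proof}
There is a smooth $b_0=O(|x|^{-2})$ for which $\ker D_{b_0}$ is one-dimensional. This is the example of \cite{LY}; for the multiplicity see \cite{ES}. Let $\psi_0$ span the kernel, and choose a small $b_2\in C_c^\infty(\R^3\setminus\{0\})$ with $\langle\psi_0,(\sigma\cdot b_2)\psi_0\rangle>0$.

By first order perturbation theory there is a $\delta_0\in(0,1)$ such that, for $|s|\le1$, the operator $X(b_0+sb_2)$ has exactly one eigenvalue in $[-\delta_0,\delta_0]$. This eigenvalue is simple, lies in the open interval, and has opposite signs at $s=\pm1$. These properties persist when $b_0$ is replaced by a form $b_1\in C_c^\infty(\R^3\setminus\{0\})$ close to it in $L^3$. Let $\nu(s)$ be the eigenvalue of $X(b_1+sb_2)$.

Given $b$, choose $\delta\in(0,\delta_0)$ so that $X(b)$ has no spectrum in $[-\delta,\delta]$. Restrict $s$ to a compact interval on which $|\nu|<\delta$ and at whose ends $\nu$ has opposite signs. With $\beta:=(b_1+sb_2)^{[r]}$ and $|z|\le\delta$ we have
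\[
X(b+\beta)-z=(X(b)-z)(X(0)-z)^{-1}(X(\beta)-z)-Y(b)(X(0)-z)^{-1}Y(\beta).
\]
The last term tends to zero in norm as $r\to\infty$, uniformly in $s$ and $z$, because $U_r$ stands between two compact operators.

Invert this identity on a circle in $\{|z|\le\delta\}$ which encloses $\nu(s)$, and integrate. The resulting spectral projection of $X(b+\beta)$ differs by $o(1)$ from a rank one projection times a uniformly invertible operator. So it has rank one for large $r$.

We use the circle $|z|=\delta$ for all $s$, and small circles about $\nu(s)$ at the two ends. For large $r$, the operator $X(b+\beta)$ then has exactly one eigenvalue in $[-\delta,\delta]$. It is simple, is continuous in $s$, and changes sign. So it vanishes for some $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wit}]
Let $\mathcal T:=([0,1]\times[-1,1])^{\mathbb N}$ with the product topology. For $\theta=(t_k,s_k)_{k\ge1}\in\mathcal T$ put
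\[
b_\theta:=\sum_{k\ge1}(t_kb_1+s_kb_2)^{[2^k]}.
\]
The sum is locally finite and the supports have bounded overlap. So $b_\theta$ satisfies the estimates in the theorem, and it depends continuously on $\theta$ for local smooth convergence.

The pairs $(\theta,a)$ with $\dim\ker D_{b_\theta+a}=1$ are dense in $\mathcal T\times\cP$. To see this, note that any non-empty open set contains a pair for which $\theta$ has only finitely many non-zero entries. Multiply this pair by a number slightly less than $1$. By the analytic Fredholm theorem we can arrange in this way that $X(b_\theta+a)$ is invertible. Lemma \ref{l:glue} now produces a one-dimensional kernel by changing the $k$th entry of $\theta$ to $(1,s)$. For large $k$ the new pair remains in the open set.

For integers $m\ge2$ and $l\ge1$, let $\mathcal F_{m,l}$ be the closed set of pairs $(\theta,a)$ such that
\[
\big|I_{m,\la}(b_\theta;a)-I_{m,1/l}(b_\theta;a)\big|\le1/8\qquad\text{for all }\la\in(0,1/l].
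\]
If $(\theta,a)$ is an interior point of $\mathcal F_{m,l}$, the continuity of $I_{m,1/l}$ gives
\[
\limsup_{\ep\to0}\big|I_{m,\ep^2}(b_\theta;a+\ep c)-I_{m,\ep^2}(b_\theta;a)\big|\le1/4
\]
for every $c\in\cP$. By Lemma \ref{l:jump}, this is impossible on the dense set just described. So each $\mathcal F_{m,l}$ has empty interior.

A pair for which $I_{m,\la}$ has a finite limit as $\la\to0$ belongs to $\mathcal F_{m,l}$ for some $l$. The space $\mathcal T\times\cP$ is completely metrisable. By Baire's theorem, a dense $G_\delta$ set of pairs has no finite limit in any degree.
\end{proof}

\end{document}
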